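\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Soc}{\mathrm{Soc}}

\begin{document}

\title[Hopf-Galois structures of abelian type]{Hopf-Galois structures of abelian type \\ on abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ and $N$ be finite abelian groups of equal order. The pair $(G,N)$ is called \emph{realizable} if Galois $G$-extensions admit a Hopf-Galois structure of type $N$, or equivalently if some brace has additive group $N$ and multiplicative group $G$. Featherstonhaugh, Caranti, and Childs proved that a realizable pair of $p$-groups has $G\simeq N$ when the rank $d$ of $N$ is less than $p-1$. We treat groups of arbitrary rank and exponent. For every $N$, we determine exactly which ranks $G$ can have. We also show that $G$ and $N$ always contain isomorphic subgroups of index at most $p^{d/(p-1)}$, and we give bounds, best possible up to rounding, for the orders of all the groups $p^iG$. As a consequence, we classify the realizable pairs of abelian groups of cubefree exponent.
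\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ and $N$ be finite groups with $|G|=|N|$. As in \cite{Tsang}, the pair $(G,N)$ is called \emph{realizable} if it satisfies the following conditions, which are equivalent by \cite[Chapter 2]{Childs} and \cite{GV}.
\begin{enumerate}[$(a)$]
\item Galois extensions with group $G$ admit a Hopf-Galois structure of type $N$.
\item Some skew brace has multiplicative group $G$ and additive group $N$.
\item The holomorph of $N$ contains a regular subgroup isomorphic to $G$.
\end{enumerate}
For cyclic $G$, Tsang \cite{Tsang} found all of the groups $N$ that occur. When $G$ is only assumed to be abelian, even the abelian groups $N$ that occur are not known. They are the subject of this paper.

\vspace{1.5mm}

We begin with the earlier results. The first reduces the problem to $p$-groups.

\begin{prop}\label{sylow prop}
A pair of finite abelian groups is realizable if and only if, for every prime $p$, the pair of their Sylow $p$-subgroups is realizable.
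\end{prop}
\begin{proof}See \cite[Theorem 1]{Byott nilpotent}.\end{proof}

For $p$-groups, the answer is known when $G$ is cyclic or $N$ has few generators. The \emph{rank} $d(N)$ of an abelian $p$-group $N$ is the number of its cyclic factors.

\begin{prop}\label{cyclic prop}
Let $N$ be an abelian group of order $p^m$. Then $(C_{p^m},N)$ is realizable if and only if $N$ is cyclic or $N\simeq C_2\times C_2$.
\end{prop}
\begin{proof}See \cite{Kohl} for odd $p$, and \cite{By96, Byott 2} for $p=2$.\end{proof}

\begin{prop}\label{FCC prop}
Let $(G,N)$ be a realizable pair of abelian $p$-groups. If $d(N)<p-1$, then $G\simeq N$.
\end{prop}
\begin{proof}See \cite[Theorem 1]{FCC}.\end{proof}

Proposition \ref{FCC prop} has been extended to non-abelian $G$ in \cite{Bachiller, CDC} and to module braces in \cite{DC}, always under a small rank hypothesis. For radical rings of larger rank, Dickenschied \cite{Dick} bounded the rank of the adjoint group linearly in the additive rank. Our aim is to find out how far $G$ can be from $N$ when there is no hypothesis on the rank or on the exponent.

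\vspace{1.5mm}

Write the abelian $p$-group $N$ as a product of non-trivial cyclic groups, and let $m_j(N)$ be the number of factors of order $p^j$. By a \emph{cluster} we mean a set of $p-1$ of these factors such that, for some $j\geq 2$,
\begin{itemize}
\item each of them has order $p^j$ or $p^{j-1}$, and
\item at least one of them has order $p^j$.
\end{itemize}
Let $w(N)$ be the largest number of pairwise disjoint clusters. Our first theorem determines the possible ranks of $G$ for every $N$.

\begin{thm}\label{rank thm}
Let $N$ be a finite abelian $p$-group and let $r$ be an integer. There is an abelian group $G$ of rank $r$ with $(G,N)$ realizable if and only if
\[ d(N)-\frac{m_1(N)}{p}\leq r\leq d(N)+w(N).\]
\end{thm}

For example, take $p=5$ and $N=C_{125}\times C_{25}^2\times C_5^7$. Then $w(N)=2$, and the possible ranks are $9,10,11,12$.

\vspace{1.5mm}

Our second theorem concerns all of the invariant factors. We write $p^iG$ for the subgroup of $p^i$-th powers in $G$, and put
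\[ \delta_i(G,N)=\log_p|p^iG|-\log_p|p^iN|\mbox{ for }i\geq 1.\]
These integers, together with $N$, determine $G$ when $|G|=|N|$. In particular, we have $\delta_1(G,N)=d(N)-d(G)$.

\begin{thm}\label{main thm}
Let $N$ be a finite abelian $p$-group, and put $d=d(N)$ and $m_j=m_j(N)$. For every abelian group $G$ with $(G,N)$ realizable, the following hold.
\begin{enumerate}[$(a)$]
\item The groups $G$ and $N$ have isomorphic subgroups of index at most $p^{d/(p-1)}$.
\item For all $i\geq 1$, we have
\[ -\frac{d}{p-1}\leq \delta_i(G,N)\leq \frac{m_i}{p}+\frac{m_{i-1}}{p^2}+\cdots+\frac{m_1}{p^i}.\]
\end{enumerate}
These bounds are best possible in the following sense.
\begin{enumerate}[$(a)$]
\setcounter{enumi}{2}
\item For every $N$, there is such a $G$ with $\delta_i(G,N)\geq\sum_{j=1}^i\lfloor m_j/p^{i-j+1}\rfloor$ for all $i\geq 1$.
\item If $N=C_{p^j}^d$ with $j\geq2$, then there is such a $G$ with $\delta_i(G,N)=-\lfloor d/(p-1)\rfloor$ for $1\leq i<j$. For this $G$, the index in $(a)$ is at least $p^{\lfloor d/(p-1)\rfloor}$.
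\end{enumerate}
\end{thm}

Proposition \ref{cyclic prop} is the case $r=1$ of Theorem \ref{rank thm}, and Proposition \ref{FCC prop} is the case $d<p-1$ of Theorem \ref{main thm}(a). For groups of cubefree exponent, we obtain a complete criterion.

\begin{cor}\label{cubefree cor}
Let $G$ and $N$ be finite abelian groups of equal order, both of cubefree exponent, with Sylow $p$-subgroups $G_p$ and $N_p$. Then $(G,N)$ is realizable if and only if, for every prime $p$,
\[ d(N_p)-\frac{m_1(N_p)}{p}\leq d(G_p)\leq \frac{p}{p-1}\,d(N_p).\]
\end{cor}

\begin{cor}\label{elementary cor}
The abelian types of Hopf-Galois structures on a Galois $C_p^n$-extension are exactly the groups $C_{p^2}^a\times C_p^b$ with $2a+b=n$ and $b\geq(p-2)a$.
\end{cor}

\begin{remark}\label{Eggert remark}
Suppose that $pN=0$. The upper bound for $\delta_1$ then says that in a finite commutative nilpotent $\F_p$-algebra $A$, the $p$-th powers form a subspace of dimension at most $(\dim A)/p$. This inequality was conjectured by Eggert \cite{Eggert}. See \cite{Bergman} for a survey, \cite{AM} for recent work covering $p<5$, and the preprint \cite{formula} on the general case. We claim no priority for this special case, and our proofs do not use those papers. What is new here is the case $pN\neq0$. There, Eggert's inequality for $A/pA$ gives only $\delta_1\leq d/p$ in place of $m_1/p$. Moreover, the integers $\delta_i$ can then be negative, which never happens when $pN=0$.
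\end{remark}

\begin{remark}
We do not obtain a criterion for all pairs of abelian groups. When the exponent of $G$ or $N$ is divisible by $p^3$, we determine the range of $\delta_1$ and bound the other $\delta_i$, but we do not determine which sequences $(\delta_i)_{i\geq 1}$ occur.
\end{remark}

\section{Radical rings and realizability}

Throughout, rings are commutative and associative but need not have a unit. A \emph{nilpotent $p$-ring} is a finite nilpotent ring of $p$-power order. For an additive group $X$, we write $X[p^j]$ for the subgroup killed by $p^j$.

\subsection{The adjoint group}
A nilpotent ring $A$ is an abelian group $A^\circ$ under
\[ x\circ y=x+y+xy.\]
We identify $A^\circ$ with $1+A$ inside the unital ring $A^1=\Z\oplus A$, and we write $A^+$ for the additive group of $A$.

\begin{prop}\label{ring prop}
A pair $(G,N)$ of finite abelian $p$-groups is realizable if and only if there is a nilpotent $p$-ring $A$ with $A^\circ\simeq G$ and $A^+\simeq N$.
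\end{prop}
\begin{proof}See \cite{CDVS} and \cite[Proposition 2]{FCC}.\end{proof}

Let $A$ be a nilpotent $p$-ring, and put $\delta_i(A)=\delta_i(A^\circ,A^+)$. These numbers add up over direct products of rings, and they vanish when $A^2=0$. An ideal $J$ is a subgroup of both $A^+$ and $A^\circ$, with the same cosets in each. The $p$-th power endomorphism of $A^\circ$ is
\[ \psi(x)=(1+x)^p-1.\]
We shall often use the congruences
\begin{align}
\psi(x)&\equiv px+x^p\pmod{px^2A^1},\label{psi cong}\\
(x+y)^p&\equiv x^p+y^p\pmod{pxyA^1}.\label{sum cong}
\end{align}

We also need to extend scalars. For a power $q$ of $p$, let $\cO_q$ be the unramified extension of $\Z_p$ with residue field $\F_q$. For a finite abelian $p$-group $X$, put $X_q=X\otimes_{\Z_p}\cO_q$. Since $\cO_q$ has a $\Z_p$-basis containing $1$, this functor is exact, and $X_q\cap A=X$ for every subgroup $X$ of $A^+$. Note that $A_q$ is again a nilpotent $p$-ring.

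\subsection{Mild ideals}
Let $J$ be an ideal of $A$. Put $J_0=J$ and $J_k=JA^k$, where $A^k$ denotes the ideal generated by products of $k\geq1$ elements of $A$. (This use of the exponent $1$ is confined to the definition of $J_k$; elsewhere $A^1=\Z\oplus A$.) We say that $J$ is \emph{mild} if
\[ x^p\in pJ_{k+1}\mbox{ for all }k\geq0\mbox{ and }x\in J_k.\]
By the above, if $J_q$ is mild in $A_q$, then $J$ is mild in $A$. Here the subscript $q$ always refers to extension of scalars.

\begin{lem}\label{mild lem}
Let $J$ be an ideal of $A$.
\begin{enumerate}[$(a)$]
\item If $J$ is generated additively by elements $y$ with $y^p\in pyA$, then $J$ is mild. In particular, the ideal $pA$ is mild.
\item If $J$ is mild, then $\psi^i(J)=p^iJ$ for all $i\geq 0$, and so $J^\circ\simeq J^+$.
\end{enumerate}
\end{lem}
\begin{proof}
The property $y^p\in pyA$ passes from $y$ to $ya$ for any $a\in A$. Under the hypothesis of (a), each $J_k$ is thus generated additively by elements with this property, and their $p$-th powers lie in $pJ_{k+1}$. The same then holds for their sums by (\ref{sum cong}). Also $(pa)^p=p\cdot pa\cdot p^{p-2}a^{p-1}$, which gives the claim about $pA$.

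\vspace{1.5mm}

Suppose that $J$ is mild. By (\ref{psi cong}), we have $\psi(x)\equiv px\pmod{pJ_{k+1}}$ for $x\in J_k$. We show that $\psi(J_k)=pJ_k$ by downward induction on $k$, starting from $J_k=0$. The inclusion $\psi(J_k)\subseteq pJ_k$ is clear. Conversely, for $x\in J_k$ we have
\[ px\in\psi(x)\circ pJ_{k+1}=\psi(x)\circ\psi(J_{k+1})\subseteq\psi(J_k).\]
Hence $\psi(J)=pJ$. The ideal $pJ$ is again mild, because $(px)^p\in p^2J_{k+1}$ for $x\in J_k$. Thus $\psi^i(J)=p^iJ$ for all $i$. Finally, a finite abelian $p$-group is determined by the orders of its subgroups of $p^i$-th powers.
\end{proof}

\subsection{Two families of examples}
The following rings are standard, and they supply all of the existence statements. Braces built from $\Z_p[\zeta]$ appear in a similar role in \cite{CDC}.

\begin{prop}\label{poly prop}
For $j,m\geq1$, let $A$ be the ideal generated by $X$ in $(\Z/p^j\Z)[X]/(X^{m+1})$. Then $A^+\simeq C_{p^j}^m$, and
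\[ \delta_i(A)\geq\begin{cases}0&\mbox{for }i<j,\\ \lfloor m/p^{i-j+1}\rfloor&\mbox{for }i\geq j.\end{cases}\]
When $(j,m)=(1,p)$, we have $A^\circ\simeq C_{p^2}\times C_p^{p-2}$.
\end{prop}
\begin{proof}
Filter $1+A$ by the order of vanishing in $X$. There are $m$ layers, each isomorphic to $\Z/p^j\Z$. Consider the elements $(1+X^a)^{p^i}-1$ for $1\leq a\leq m$, and recall that $\binom{p^i}{k}$ has $p$-adic valuation $i-v_p(k)$ for $1\leq k\leq p^i$.

\vspace{1.5mm}

For $i<j$, the lowest term is $p^iX^a$. So $p^iA^\circ$ contributes a subgroup of order at least $p^{j-i}$ to every layer, and $|p^iA^\circ|\geq|p^iA^+|$. For $i\geq j$, the lowest term has degree $ap^{i-j+1}$, provided that this is at most $m$. So $p^iA^\circ$ contributes to at least $\lfloor m/p^{i-j+1}\rfloor$ layers, while $p^iA^+=0$. When $(j,m)=(1,p)$, the group $\psi(A)=\F_pX^p$ has order $p$, which gives the last claim.
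\end{proof}

\begin{prop}\label{cyclo prop}
Let $j\geq2$ and $1\leq s\leq p-1$. There is a nilpotent $p$-ring $A$ such that
\[ A^+\simeq C_{p^j}^s\times C_{p^{j-1}}^{p-1-s},\quad \delta_i(A)=-1\mbox{ for }1\leq i<j,\quad p^jA^\circ\mbox{ is trivial}.\]
\end{prop}
\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity, and let $\fp$ be the ideal of $\Z_p[\zeta]$ generated by $\pi=\zeta-1$. Recall that $\fp^{p-1}=(p)$. Take
\[ A=\fp/\fp^{k+1},\mbox{ where }k=(p-1)(j-1)+s.\]
Then $A^+$ is the direct sum of the cyclic groups generated by $\pi,\dots,\pi^{p-1}$. The first $s$ of these have order $p^j$, and the others have order $p^{j-1}$.

\vspace{1.5mm}

For $y\in\fp^2$, we have $y^{p-1}\in\fp^p=p\fp$. The image of $\fp^2$ in $A$ is therefore mild by Lemma \ref{mild lem}(a). Since $1+\fp=\langle\zeta\rangle(1+\fp^2)$, Lemma \ref{mild lem}(b) shows that for $i\geq1$, the set $\psi^i(A)$ is the image of $p^i\fp^2=\fp^{2+i(p-1)}$. On the other hand $p^iA$ is the image of $\fp^{1+i(p-1)}$, which is non-zero exactly when $i<j$. The claims follow.
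\end{proof}

\section{Preliminary inequality}

All of our necessary conditions come from one inequality for $\F_p$-algebras, which we prove in this section. A subscript which is a field denotes extension of scalars from $\F_p$.

\vspace{1.5mm}

Let $V$ and $Q$ be finite-dimensional vector spaces over $\F_p$. Choose a basis $(v_\alpha)$ of $V$ and a basis $(f_\nu)$ of the dual of $Q$. Let $L=\F_p(\sigma_\alpha,\tau_\nu)$ be a rational function field, and put
\begin{equation}\label{generic}
x=\sum_\alpha\sigma_\alpha v_\alpha\in V_L,\qquad f=\sum_\nu\tau_\nu f_\nu:Q_L\longrightarrow L.
\end{equation}
In the arguments of a multilinear map, we write $a^{(k)}$ for $k$ copies of $a$.

\vspace{1.5mm}

The first half of the next proof adapts the identities of Gordan and Noether \cite{GN} for forms with vanishing Hessian. The idea of differentiating a generic functional to obtain anisotropy comes from Papadakis and Petrotou \cite{PP}.

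\begin{lem}\label{GN lem}
Let $2\leq n\leq p$, and let $T:V^n\longrightarrow Q$ be symmetric and $\F_p$-multilinear. If $a\in V_L$ satisfies
\[ fT(x^{(n-2)},a,v)=0\mbox{ for all }v\in V,\]
then $T(a^{(n)})=0$.
\end{lem}
\begin{proof}
The partial derivatives of $L$ act on $V_L$ coordinatewise. We claim that
\begin{equation}\label{GN claim}
fT(x^{(n-1-j)},a^{(j)},v)=0\mbox{ for all }v\in V_L
\end{equation}
when $1\leq j\leq n-1$. The case $j=1$ is the hypothesis. Assume (\ref{GN claim}) for some $j\leq n-2$. Take $v\in V$ and apply $\partial=\partial/\partial\sigma_\alpha$ to obtain
\[ (n-1-j)\,fT(x^{(n-2-j)},v_\alpha,a^{(j)},v)+j\,fT(x^{(n-1-j)},a^{(j-1)},\partial a,v)=0.\]
This is linear in $v$, so it holds for all $v\in V_L$. Put $v=a$. The second term then vanishes by (\ref{GN claim}), because $\partial a\in V_L$. Since $0<n-1-j<p$ and $\alpha$ is arbitrary, we obtain (\ref{GN claim}) for $j+1$.

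\vspace{1.5mm}

We now know that $fT(a^{(n-1)},v)=0$ for all $v\in V_L$. Taking $v\in V$ and applying $\partial'=\partial/\partial\tau_\nu$ gives
\[ f_\nu T(a^{(n-1)},v)+(n-1)\,fT(a^{(n-2)},\partial'a,v)=0.\]
Again we may put $v=a$, and again the second term vanishes. Thus $f_\nu T(a^{(n)})=0$ for all $\nu$.
\end{proof}

Now let $E$ be a finite nilpotent $\F_p$-algebra, let $I$ be an ideal of $E$, and let $Q$ be a finite-dimensional $E$-module. Let $\beta:I\times I\longrightarrow Q$ be a symmetric bilinear map such that $\beta(ea,b)=e\beta(a,b)$ for $e\in E$. Put
\[ I^\perp=\{a\in I:\beta(a,I)=0\},\qquad\Soc(Q)=\{z\in Q:Ez=0\}.\]
For $2\leq n\leq p$, define
\[ T(a_1,\dots,a_n)=\beta(a_1\cdots a_{n-1},a_n),\qquad\Phi(a)=T(a^{(n)}).\]
The map $T$ is symmetric, because $\beta(ea,b)=\beta(eb,a)$ for $e\in E$.

\begin{prop}\label{key prop}
Let $K\subseteq I$ be an ideal of $E$, and let $Z\subseteq\Soc(Q)$ be a subspace. Suppose that for $\Bbbk=\overline{\F}_p$ and all $a\in I_\Bbbk$, we have:
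\begin{enumerate}[$(i)$]
\item if $\Phi(a)=0$, then $a\in K_\Bbbk$;
\item if $\Phi(a)\in\Soc(Q)_\Bbbk$, then $\Phi(a)\in Z_\Bbbk$.
\end{enumerate}
Then
\[ n\dim(I/K)\leq\dim I-\dim I^\perp+\dim Z.\]
\end{prop}

The case $I=Q=E$ is closely related to a question of Bergman \cite[Section 4]{Bergman}. The extra generality will allow $\beta$ to take values in a ring which is not an $\F_p$-algebra.

\begin{proof}
By the Nullstellensatz, conditions (i) and (ii) hold over every field $\Bbbk$ of characteristic $p$. Put $c=\dim(I/K)$. We may assume that $c>0$. The ideal
\[ V=\{v\in I:Ev\subseteq K\}\]
is then non-zero and contains $K$. Form $L,x,f$ as in (\ref{generic}), and define a symmetric bilinear form on $I_L$ by
\[ \langle a,b\rangle=f\beta(x^{n-2}a,b),\]
where $x^0a$ means $a$. It satisfies $\langle ea,b\rangle=\langle a,eb\rangle$ for $e\in E$. Let $U$ and $W$ be the orthogonal complements of $V_L$ and $K_L$, respectively.

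\vspace{1.5mm}

First, we show that $U\subseteq K_L$. The space $U$ is stable under $E$, which is nilpotent. So if $U\not\subseteq K_L$, then there is $a\in U\setminus K_L$ with $Ea\subseteq K_L$, that is, with $a\in V_L$. Lemma \ref{GN lem} gives $\Phi(a)=0$, and this contradicts (i).

\vspace{1.5mm}

Next, we show that
\begin{equation}\label{W bound}
\dim W\leq\dim K+\dim Z.
\end{equation}
Let $a\in W$. For $e\in E$ and $v\in V$, we have $ev\in K$ and so
\[ \langle ea,v\rangle=\langle a,ev\rangle=0.\]
Hence $Ea\subseteq U\subseteq K_L$, which means that $a\in V_L$. The same equation says that
\[ f\big(eT(x^{(n-2)},a,v)\big)=0\mbox{ for all }v\in V.\]
Lemma \ref{GN lem}, applied to the multilinear map $eT$, gives $e\Phi(a)=0$. As $e$ is arbitrary, we get $\Phi(a)\in Z_L$ from (ii).

\vspace{1.5mm}

Let $W_1$ be a complement of $W\cap K_L$ in $W$. Since $L$ is infinite, the restriction of $\Phi$ to $W_1$ is given by $\dim Z$ homogeneous polynomials of degree $n$. By (i), they have no non-trivial common zero over the algebraic closure of $L$. Their number is therefore at least $\dim W_1$, and (\ref{W bound}) follows.

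\vspace{1.5mm}

Finally, consider the $E$-submodule
\[ R=\{a\in I_L:f\beta(a,I_L)=0\},\]
which contains $(I^\perp)_L$, and use a bar for images in $I_L/R$. Since $xI_L\subseteq K_L$, we have a chain
\[ \overline{I_L}\supseteq\overline{K_L}\supseteq\overline{xI_L}\supseteq\overline{xK_L}\supseteq\cdots\supseteq\overline{x^{n-2}I_L}\supseteq\overline{x^{n-2}K_L}.\]
Let $0\leq j\leq n-2$ and $a\in I_L$. If $x^ja\in R$, then $x^{n-2}a\in R$, and so $a\in U\subseteq K_L$. It follows that each of the $n-1$ quotients $\overline{x^jI_L}/\overline{x^jK_L}$ has dimension $c$. The dimension of the last term $\overline{x^{n-2}K_L}$ is the rank of the pairing $\langle\,,\rangle$ on $K_L\times I_L$. This rank equals $\dim I-\dim W$, which is at least $c-\dim Z$ by (\ref{W bound}). Altogether,
\[ \dim I-\dim I^\perp\geq\dim\overline{I_L}\geq(n-1)c+c-\dim Z,\]
as required.
\end{proof}

One case will be used twice, so we record it separately.

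\begin{cor}\label{key cor}
Let $p$ be odd, and let $K\subseteq I$ be ideals of a finite nilpotent $\F_p$-algebra $E$. Suppose that for all powers $q$ of $p$, every $a\in I_{\F_q}$ with $a^{p-1}=0$ lies in $K_{\F_q}$. Then $(p-1)\dim(I/K)\leq\dim I$.
\end{cor}
\begin{proof}
Apply Proposition \ref{key prop} with $n=p-1$, $Q=I$, $\beta(a,b)=ab$, and $Z=\Soc(I)$. Here $Z\subseteq I^\perp$.
\end{proof}

\section{Ideals of nilpotent $p$-rings}

In this section $A$ is a nilpotent $p$-ring, and we put $d=d(A^+)$ and $m_j=m_j(A^+)$. We study three ideals of $A$, one for each of the necessary conditions to be proved.

\subsection{A mild ideal of small index}

\begin{prop}\label{mild prop}
The ring $A$ has a mild ideal of index at most $p^{d/(p-1)}$.
\end{prop}
\begin{proof}
For $p=2$, we take $2A$. Let $p$ be odd, and put $E=A/pA$, which has dimension $d$. In $E_{\overline{\F}_p}$, consider the span of the elements $a$ with $a^{p-1}=0$. It is stable under multiplication by $E$ and under the Galois group of $\overline{\F}_p/\F_p$. It therefore equals $K_{\overline{\F}_p}$ for an ideal $K$ of $E$. By Corollary \ref{key cor}, the preimage $J$ of $K$ in $A$ has index at most $p^{d/(p-1)}$.

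\vspace{1.5mm}

Choose $q$ such that $K_{\F_q}$ is spanned by elements $a$ with $a^{p-1}=0$. Their scalar multiples have the same property. Hence $J\otimes\cO_q$ is generated additively by elements $y$ with $y^{p-1}\in pA_q$, and such elements satisfy $y^p\in pyA_q$. By Lemma \ref{mild lem}(a), the ideal $J\otimes\cO_q$ is mild, and so is $J$.
\end{proof}

\subsection{An ideal killed by $\psi$}

The next proposition is the step which will allow us to argue by induction on $i$ in Theorem \ref{main thm}(b).

\begin{prop}\label{kill prop}
There is an ideal $J$ of $A$ such that
\[ \psi(J)=0,\qquad pA\cap A[p]\subseteq J,\qquad|A/J|\leq|pA|\cdot p^{m_1/p}.\]
\end{prop}
\begin{proof}
Put $S=\{z\in A[p]:Az=0\}$. For a subgroup $B$ of $S\cap pA$, define
\[ Y(B)=\{y\in A:py\in B\}.\]
This is an ideal containing $A[p]$, and we have
\begin{equation}\label{Y facts}
pY(B)=B,\qquad pA\cdot Y(B)=0.
\end{equation}
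By (\ref{sum cong}), the map $F(y)=y^p$ is additive on $Y(B)$, with values in $A[p]$. Starting from $B_0=0$, put
\[ B_{k+1}=F(Y(B_k))\cap S\cap pA.\]
These subgroups increase with $k$. Let $B$ be their union and put $Y=Y(B)$, so that
\begin{equation}\label{fixed}
B=F(Y)\cap S\cap pA.
\end{equation}
Further put
\[ Z=F(Y)\cap S,\quad c=\dim F(Y),\quad b=\dim B,\quad h=\dim Z.\]

We apply Proposition \ref{key prop} with $n=p$. Take $E=A/pA$, let $I$ be the image of $Y$ in $E$, and let $Q=A[p]$. By (\ref{Y facts}), the group $Q$ is an $E$-module with $\Soc(Q)=S$, and multiplication in $A$ induces a map $\beta:I\times I\longrightarrow Q$. The map $\Phi$ on $I$ is induced by $F$. Let $K$ be its kernel, which is an ideal with $\dim(I/K)=c$. Since $T$ is symmetric and $p$-linear, we have
\[ \Phi\Big(\sum_\alpha\lambda_\alpha a_\alpha\Big)=\sum_\alpha\lambda_\alpha^p\,\Phi(a_\alpha)\mbox{ for }\lambda_\alpha\in\overline{\F}_p\mbox{ and }a_\alpha\in I.\]
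Thus conditions (i) and (ii) hold for $K$ and $Z$.

\vspace{1.5mm}

The image of $A[p]$ in $E$ has dimension $m_1$, and $Y/A[p]\simeq B$. Hence $\dim I\leq m_1+b$. The subgroup $Z$ of $Y$ maps into $I^\perp$, with kernel $B$ by (\ref{fixed}). Hence $\dim I^\perp\geq h-b$. Proposition \ref{key prop} now gives
\[ pc\leq(m_1+b)-(h-b)+h=m_1+2b,\]
and since $p\geq2$, we deduce that
\begin{equation}\label{c-b}
c-b\leq m_1/p.
\end{equation}

By (\ref{psi cong}) and (\ref{Y facts}), we have $\psi(y)=py+y^p$ for $y\in Y$. So $\psi$ is additive on $Y$. Its values lie in $F(Y)$, because $pY=B\subseteq F(Y)$. Let $J$ be the kernel of $\psi$ on $Y$. Then $|Y/J|\leq p^c$ and $|A/Y|=|pA|/p^b$, so the bound on $|A/J|$ follows from (\ref{c-b}).

\vspace{1.5mm}

For $y\in J$ and $a\in A$, we have $p(ay)=0$ and $(ay)^p=-a^p(py)=0$. Thus $J$ is an ideal. Finally, any $y\in pA\cap A[p]$ satisfies $py=y^2=0$ and so lies in $J$.
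\end{proof}

\subsection{The ideal generated by the kernel of $\psi$}

Let $\Omega=\ker(\psi)$, a subgroup of $A^\circ$ of order $p^{d(A^\circ)}$. Let $H$ be the ideal generated by $\Omega$ and $pA$, and put
\[ H'=HA+pA,\qquad M=H/H'.\]
Then $M$ is a vector space over $\F_p$. Let $M_j$ be the image of $H[p^j]$ in $M$, so that $M_0=0$, and put
\[ t_j=\dim(M_j/M_{j-1})\mbox{ for }j\geq1.\]

\begin{lem}\label{H lem}
The following hold.
\begin{enumerate}[$(a)$]
\item We have $d(A^\circ)\leq d+\sum_{j\geq2}t_j$.
\item For all $y\in H$, we have $y^p\equiv-py\pmod{pH'}$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{psi cong}), every $y\in\Omega$ satisfies
\begin{equation}\label{Omega cong}
y^p\equiv-py\pmod{py^2A^1}.
\end{equation}
In particular, we have $(ya)^p\in p(ya)A$ for $y\in\Omega$ and $a\in A$. The ideal $H'$ is generated additively by these products $ya$ together with $pA$. It is therefore mild by Lemma \ref{mild lem}(a).

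\vspace{1.5mm}

Since $H^2\subseteq H'$, the natural map $H^\circ\longrightarrow M$ is a homomorphism. Its restriction to $\Omega$ is surjective, because $H$ is generated additively by $\Omega$ and $H'$. The kernel $\Omega\cap H'$ of this restriction has order $|H'[p]|$ by Lemma \ref{mild lem}(b). Also $|H[p]|=|H'[p]|\cdot|M_1|$. Hence
\[ |\Omega|=|H'[p]|\cdot|M|=|H[p]|\cdot|M/M_1|\leq p^d\cdot|M/M_1|,\]
which is (a).

\vspace{1.5mm}

By (\ref{sum cong}), the map $y\mapsto y^p+py$ is additive from $H$ to $A/pH'$. It vanishes on $\Omega$ by (\ref{Omega cong}), and on $H'$ because $H'$ is mild. This proves (b).
\end{proof}

\begin{prop}\label{window prop}
For all $1\leq h\leq l$, we have
\[ t_h+(p-1)(t_{h+1}+\cdots+t_l)\leq m_h+m_{h+1}+\cdots+m_l.\]
\end{prop}
\begin{proof}
Put $D=A[p^{h-1}]+pA$ and $E=A/D$. The image of $A[p^l]$ in the $\F_p$-algebra $E$ has dimension $m_h+\cdots+m_l$. Let $I_0$ be the image of $H[p^l]$. It is an ideal of $E$ with
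\[ \dim I_0\leq m_h+\cdots+m_l.\]
Since $pA\subseteq H$, we have $H\cap D=H[p^{h-1}]+pA$, and the image of this group in $M$ is $M_{h-1}$. We thus have a surjective linear map
\[ \theta:I_0\longrightarrow M_l/M_{h-1}.\]
Its kernel $K$ contains $EI_0$, because $HA\subseteq H'$. Surjectivity already proves the proposition when $p=2$.

\vspace{1.5mm}

Let $p$ be odd. Choose a complement $C$ of $M_h/M_{h-1}$ in $M_l/M_{h-1}$, and put $I=\theta^{-1}(C)$. Both $K$ and $I$ are ideals of $E$, and
\[ \dim I=\dim I_0-t_h,\qquad\dim(I/K)=t_{h+1}+\cdots+t_l.\]
It therefore suffices to check the hypothesis of Corollary \ref{key cor}.

\vspace{1.5mm}

Let $a\in I_{\F_q}$ satisfy $a^{p-1}=0$. Lift $a$ to an element
\[ y=\sum_\alpha\lambda_\alpha y_\alpha\mbox{ of }A_q,\mbox{ with }\lambda_\alpha\in\cO_q\mbox{ and }y_\alpha\in H[p^l],\]
and put $y'=\sum_\alpha\lambda_\alpha^py_\alpha$. Since $y^{p-1}\in D_q$, we have
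\[ y^p\in pyA_q+A[p^{h-1}]_q\subseteq pH'_q+A[p^{h-1}]_q.\]
On the other hand, (\ref{sum cong}) and Lemma \ref{H lem}(b) give
\[ y^p\equiv\sum_\alpha\lambda_\alpha^py_\alpha^p\equiv-py'\pmod{pH'_q}.\]
Hence there is $y''\in H'_q$ such that $p(y'+y'')$ is killed by $p^{h-1}$. Then $y'+y''\in H[p^h]_q$, so the image of $y'$ in $M_{\F_q}$ lies in $(M_h)_{\F_q}$.

\vspace{1.5mm}

This image is obtained from that of $y$ by applying the Frobenius automorphism of $\F_q$ to the scalars, and this operation preserves $(M_h)_{\F_q}$. The image of $y$ thus lies in $(M_h)_{\F_q}$ as well. But $\theta(a)\in C_{\F_q}$, so $\theta(a)=0$ by the choice of $C$. This means that $a\in K_{\F_q}$, as required.
\end{proof}

\begin{cor}\label{cluster cor}
We have $d(A^\circ)\leq d+w(A^+)$.
\end{cor}
\begin{proof}
By Lemma \ref{H lem}(a), it is enough to find $\sum_{j\geq2}t_j$ disjoint clusters. For each $j\geq2$, set up $t_j$ lists of $p-1$ positions. The first position in such a list accepts a cyclic factor of $A^+$ of order $p^j$. The other $p-2$ positions accept a factor of order $p^j$ or $p^{j-1}$. We must fill all of the positions with distinct factors, and we use Hall's marriage theorem.

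\vspace{1.5mm}

Given a set of positions, let $\Lambda$ be the set of $j$ such that one of them accepts the order $p^j$. Split $\Lambda$ into maximal intervals of consecutive integers. For each position in the set, the exponents that it accepts lie in a single such interval $[h,l]$. The number of positions belonging to this interval is at most
\[ t_h+(p-1)(t_{h+1}+\cdots+t_l),\]
and the number of factors with exponent in the interval is $m_h+\cdots+m_l$. Hall's condition thus follows from Proposition \ref{window prop}.
\end{proof}

\section{Proofs of the main results}

We pass between realizable pairs and nilpotent $p$-rings by Proposition \ref{ring prop}.

\subsection{Proof of Theorem \ref{main thm}}

Let $A$ be a nilpotent $p$-ring with $A^\circ\simeq G$ and $A^+\simeq N$. Let $J$ be the mild ideal given by Proposition \ref{mild prop}. Then $J^\circ\simeq J^+$ by Lemma \ref{mild lem}(b), which proves (a). Moreover,
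\begin{equation}\label{index bound}
|p^iG|\geq|p^iJ^\circ|=|p^iJ^+|\geq|p^iN|/[A:J],
\end{equation}
and this gives the lower bound in (b).

\vspace{1.5mm}

For the upper bound, define for any finite abelian $p$-group $N$ and $i\geq0$ the numbers
\[ n_i(N)=\log_p|p^iN|,\qquad b_i(N)=n_i(N)+\sum_{j=1}^i\frac{m_j(N)}{p^{i-j+1}}.\]
Since $m_i=n_{i-1}-2n_i+n_{i+1}$, they satisfy
\begin{equation}\label{recursion}
b_0=n_0,\qquad pb_i=b_{i-1}+(p-2)n_i+n_{i+1}\mbox{ for }i\geq1.
\end{equation}
We prove by induction on $i$ that $n_i(A^\circ)\leq b_i(A^+)$ for all nilpotent $p$-rings $A$. The case $i=0$ is an equality.

\vspace{1.5mm}

Given $A$, now let $J$ be the ideal of Proposition \ref{kill prop}, and put $N=A^+$ and $N'=(A/J)^+$. That proposition gives $b_0(N')\leq b_1(N)$. For $k\geq1$, the ideal $J$ contains $p^kA\cap A[p]$, and so
\[ |p^kN'|\leq|p^kA/(p^kA\cap A[p])|=|p^{k+1}N|.\]
That is, we have $n_k(N')\leq n_{k+1}(N)$. The coefficients in (\ref{recursion}) are non-negative, so it follows by induction on $k$ that
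\[ b_k(N')\leq b_{k+1}(N)\mbox{ for all }k\geq0.\]
Since $\psi(J)=0$, the map $\psi$ induces a surjective homomorphism from $(A/J)^\circ$ to $pA^\circ$. Applying the induction hypothesis to $A/J$, we obtain
\[ n_{i+1}(A^\circ)\leq n_i((A/J)^\circ)\leq b_i(N')\leq b_{i+1}(N).\]
This completes the proof of (b).

\vspace{1.5mm}

For (c), take the product, over all $j$ with $m_j\geq1$, of the rings in Proposition \ref{poly prop} with $m=m_j$. For (d), take $\lfloor d/(p-1)\rfloor$ copies of the ring in Proposition \ref{cyclo prop} with $s=p-1$, and give the remaining factors of $N$ the zero multiplication. The claim about the index follows because (\ref{index bound}) holds for any pair of isomorphic subgroups.\hfill$\square$

\subsection{Proof of Theorem \ref{rank thm}}\label{rank sec}

Suppose that $(G,N)$ is realizable. The case $i=1$ of Theorem \ref{main thm}(b) gives $d(G)\geq d(N)-m_1(N)/p$, and Corollary \ref{cluster cor} gives $d(G)\leq d(N)+w(N)$.

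\vspace{1.5mm}

Conversely, let $r$ lie in the stated range. If $r\leq d(N)$, then choose $d(N)-r$ disjoint sets, each consisting of $p$ cyclic factors of $N$ of order $p$. On each set, use the ring of Proposition \ref{poly prop} with $(j,m)=(1,p)$, for which $\delta_1=1$. If $r>d(N)$, then choose $r-d(N)$ disjoint clusters. On each cluster, use the ring of Proposition \ref{cyclo prop}, for which $\delta_1=-1$. In both cases, give the remaining factors the zero multiplication. The product of these rings has additive group $N$, and its adjoint group has rank $r$.\hfill$\square$

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cubefree cor}]
By Proposition \ref{sylow prop}, we may assume that $G$ and $N$ are $p$-groups. Write $N=C_{p^2}^a\times C_p^b$ and $d=a+b$. Then
\begin{equation}\label{w formula}
w(N)=\min\{a,\lfloor d/(p-1)\rfloor\}.
\end{equation}
We always have $d(G)\leq\log_p|G|=d+a$. The stated inequalities are thus equivalent to those of Theorem \ref{rank thm} with $r=d(G)$, and so they are necessary.

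\vspace{1.5mm}

If they hold, then Section \ref{rank sec} provides a group $G'$ of rank $d(G)$ with $(G',N)$ realizable. By Propositions \ref{poly prop} and \ref{cyclo prop}, the exponent of $G'$ divides $p^2$. An abelian group of exponent dividing $p^2$ is determined by its order and rank, so $G'\simeq G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{elementary cor}]
Let $A$ be a nilpotent $p$-ring with $A^\circ\simeq C_p^n$. The ideal $pA$ is mild, so $p^2A=\psi(pA)=0$ by Lemma \ref{mild lem}. Hence only the types $C_{p^2}^a\times C_p^b$ with $2a+b=n$ can occur. By Corollary \ref{cubefree cor}, such a type occurs exactly when $(p-1)(2a+b)\leq p(a+b)$, that is, when $b\geq(p-2)a$.
\end{proof}

\end{document}
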